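\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}

\begin{document}

\title{The smallest non-$FSZ$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is called $FSZ$ if all higher Frobenius-Schur indicators of its Drinfel'd double are integers. We prove that the least order of a non-$FSZ$ group is $15125=5^3\cdot 11^2$, and that there are exactly thirteen such groups of this order. For every prime $p\geq5$, we prove that the least order of a group whose double has a non-integer $p^{th}$ indicator is $p^3q^2$, where $q>1$ is the least prime power congruent to $1$ modulo $p$. These minima are attained by groups with abelian Sylow subgroups, which disproves a conjecture of Keilberg.
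\end{abstract}

\maketitle

\section{Introduction}

The higher Frobenius-Schur indicators $\nu_n(V)$ of a module $V$ over a semisimple complex Hopf algebra were studied systematically by Kashina, Sommerh\"auser and Zhu \cite{KSZ}. They are cyclotomic integers, and for a group algebra they are rational integers. Iovanov, Mason and Montgomery \cite{IMM} asked when the same is true for the Drinfel'd double $D(G)$ of a finite group $G$. In their terminology, $G$ is $FSZ_n$ if $\nu_n(V)\in\ZZ$ for every $D(G)$-module $V$, and $FSZ$ if this holds for all $n$.

\medskip
They established the $FSZ$ property for many groups, among them all groups of order less than $100$, and found by computer $32$ non-$FSZ$ groups of order $5^6=15625$. They also predicted that the non-$FSZ$ groups of least order would be irregular $p$-groups, of order $2^{10},\dots,2^{13}$, $3^6,\dots,3^8$ or $5^6$.

Further examples have been found since. Schauenburg \cite{Sc} gave a character-theoretic test and found the first non-$FSZ$ simple groups. Keilberg \cite{K1} constructed non-$FSZ_p$ groups of order $p^{p+1}$ for all primes $p\geq 5$, and showed in \cite{K3} that central products can destroy the $FSZ$ property. In \cite{K2} he checked by computer that every group of order less than $2016$ is $FSZ$, with the possible exception of order $1024$. He also recorded there the lower bounds $2^{10}$ and $3^8$ for the orders of non-$FSZ$ $2$-groups and $3$-groups, and conjectured that a group is $FSZ$ if and only if its Sylow subgroups are. To our knowledge, $5^6$ has remained the smallest known order of a non-$FSZ$ group.

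\medskip
In this paper we determine the minimum. We show (Theorem \ref{main}) that \emph{every group of order less than $15125$ is $FSZ$, and exactly thirteen groups of order $15125$ are not}. None of the thirteen is nilpotent, so the prediction of \cite{IMM} fails, although $5^6$ turns out to be the minimum among nilpotent groups.

We also solve the problem for each prime separately. Every group is $FSZ_2$ and $FSZ_3$ \cite{IMM}. For a prime $p\geq5$, let $q_p>1$ be the least prime power congruent to $1$ modulo $p$. We show (Theorem \ref{mainp}) that \emph{the least order of a non-$FSZ_p$ group is $p^3q_p^2$}. By Linnik's theorem this is bounded by a polynomial in $p$, in contrast to $p^{p+1}$. The minimum is attained by a metabelian group whose Sylow subgroups are abelian, so Keilberg's conjecture is false.

No machine computation is used. The only simple groups that enter the proof of Theorem \ref{main} are the eight of order at most $3025$. The lower bound in Theorem \ref{mainp} depends on the classification of finite simple groups.

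\medskip
In Section 2 we attach to a minimal non-$FSZ$ group a primitive character and an irrational number, and separate the Galois action on this number into its contributions from different primes. Section 3 studies elements of a $p$-group along which a power map is multiplicative. In Section 4 these elements yield two sufficient conditions for Galois invariance. We apply them to the primes $p\geq5$ in Section 5, and to the primes $2$ and $3$ in Section 6. Section 7 constructs the counterexamples and completes the proofs of the two main theorems.

\section{The sets $R_n(g)$}

All groups are finite. We write $I(G)$ for the set of irreducible characters of $G$, $Z_n$ for a cyclic group of order $n$, and $o(a)$ for the order of $a$. Subscripts $p$ and $p'$ denote the $p$-part and $p'$-part of an element or an integer. For a class function $\chi$ and a subset $T$ we put $\chi(T)=\sum_{a\in T}\chi(a)$. An element \emph{acts as a scalar in $\chi$} if it does so in a representation affording $\chi$.

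We use freely the standard facts on coprime action, and the inclusion $C_G(F^*(G))\subseteq F(G)$ for the generalized Fitting subgroup. The nonabelian simple groups of order at most $3025$ are $A_5$, $A_6$, $A_7$ and $PSL_2(r)$ with $r=7,8,11,13,17$. Their multipliers and automorphism groups can be found in \cite{AT}.

\medskip
For $u,g\in G$ and $n\geq1$, put
\[
R_n(g)=\{a\in G\mid a^n=g\},\qquad G_n(u,g)=\{a\in G\mid a^n=(au^{-1})^n=g\}.
\]
By \cite[Corollary 3.2]{IMM}, $G$ is $FSZ_n$ if and only if
\begin{equation}\label{crit}
|G_n(u,g)|=|G_n(u,g^k)|\quad\text{for all $u,g\in G$ and all $k$ prime to $|G|$.}
\end{equation}
Let $\sigma_k$ be the Galois automorphism that raises $|G|^{th}$ roots of unity to the $k^{th}$ power. The map $a\mapsto a^k$ is a bijection $R_n(g)\to R_n(g^k)$, so
\begin{equation}\label{gal}
\sigma_k\,\chi(R_n(g))=\chi(R_n(g^k))\qquad(\chi\in I(C_G(g))).
\end{equation}
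The following criterion is due to Schauenburg \cite{Sc}.

\begin{proposition}\label{sch}
$G$ is $FSZ_n$ if and only if $|\chi(R_n(g))|^2$ is rational for all $g\in G$ and all $\chi\in I(C_G(g))$.
\end{proposition}

\begin{proof}
The number $|G_n(u,g)|$ counts pairs $(a,b)\in R_n(g)^2$ with $b^{-1}a=u$. It vanishes unless $u\in C=C_G(g)$, and then the class multiplication formula gives
\[
|G_n(u,g)|=\frac1{|C|}\sum_{\chi\in I(C)}\frac{|\chi(R_n(g))|^2}{\chi(1)}\,\chi(u^{-1}).
\]
Now use (\ref{crit}), (\ref{gal}) and the linear independence of characters.
\end{proof}

\emph{Until the end of Section 6 we assume that $G$ is not $FSZ_n$, and that every proper subgroup of $G$ is $FSZ_n$.} We fix $g$ and $\chi$ such that
\[
\beta=|\chi(R)|^2\ \text{ is irrational, where } R=R_n(g).
\]
In particular $\chi(R)\neq0$.

\begin{lemma}\label{prim}
The element $g$ is central and $\chi$ is primitive. If $M$ is a proper normal subgroup of $G$ containing $g$, then $|\chi(R\cap M)|^2$ is rational.
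\end{lemma}

\begin{proof}
By Proposition \ref{sch}, $C_G(g)$ is not $FSZ_n$, so it equals $G$ (cf.\ \cite[Lemma 2.1]{K2}). If $\chi$ were induced from $\theta\in I(H)$ with $H\neq G$, then $g\in H$ and $\chi(R)=|G:H|\,\theta(R\cap H)$, so $\beta$ would be rational. Thus $\chi$ is primitive. Hence $\chi_M$ is a multiple of an irreducible character, and we may apply Proposition \ref{sch} to $M$.
\end{proof}

For a prime $p$ and a power $e\geq1$ of $p$, let $U_p(e)$ be the group of all $\sigma_k$ with $k\equiv1 \pmod{e|G|_{p'}}$. We call the pair $(p,e)$ \emph{inactive} if $U_p(e)$ fixes $\beta$, and \emph{active} otherwise.

\begin{lemma}\label{active}
If $(p,e)$ is active, then $pe$ divides $\gcd(n,o(g))$. Moreover, at least one of the following holds:
\begin{enumerate}
\item $(p,1)$ is active for some $p\geq5$;
\item $(3,3)$ is active;
\item $(2,4)$ is active;
\item both $(2,2)$ and $(3,1)$ are active.
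\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the $p$-part of $\gcd(n,o(g))$ divides $e$, and let $\sigma_k\in U_p(e)$. Then $g^{k-1}=c^n$ for some $c\in\gen g$, so $R_n(g^k)=cR$ and $\sigma_k$ fixes $\beta$ (cf.\ \cite[Section 5]{IMM}).

If (1)--(3) fail, the Galois action on $\beta$ factors through $(\ZZ/12\ZZ)^\times$. This group is generated by $-1$ together with the image of either $U_2(2)$ or $U_3(1)$. Since $\beta$ is real and irrational, (4) follows.
\end{proof}

Whenever we consider a pair $(p,e)$ with $pe\mid\gcd(n,o(g))$, we use the following notation. Let $P$ be a Sylow $p$-subgroup of $G$, and put
\[
O=O_p(G),\qquad S=P/O,\qquad \ell=|G:P|,\qquad m=n_p.
\]
Let $h$ be the generator of $\gen{g_p}$ with $h^{n/m}=g_p$, and put
\[
t=o(h),\qquad X=R_m(h),\qquad N=\gen{x^e\mid x\in X\cap P}.
\]
Then $m,t\geq pe$, and $a\in R$ if and only if $a_p\in X$ and $a_{p'}^n=g_{p'}$. The letter $x$ will denote an element of $X$, lying in $P$ unless we say otherwise. Its order is $mt$.

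\section{Additive elements}

Let $H$ be a $p$-subgroup of $G$ containing $h$. We call $y\in H$ \emph{additive in $H$} if
\[
y^m\in\gen h\quad\text{and}\quad (wy)^m=w^my^m\ \text{ for all } w\in H.
\]
These elements form a subgroup $A(H)$, normal in $N_G(H)$, and $\pi(y)=y^m$ defines an $N_G(H)$-invariant homomorphism $\pi:A(H)\to\gen h$. Let $A(G)$ be the intersection of the groups $A(P)$ over all Sylow $p$-subgroups $P$. It is normal in $G$ and lies in $O$. It contains every central element of $G$ whose $m^{th}$ power lies in $\gen h$.

\begin{lemma}\label{AG}
The following hold.
\begin{enumerate}
\item If $a^n\in Z(G)$ and $y\in A(G)$, then $(ay)^n=a^ny^n$.
\item $A(G)$ acts by scalars in $\chi$, and $A(G)\cap\ker\pi$ acts trivially.
\item If $h^e\in\pi(A(G))$, then $(p,e)$ is inactive.
\item If $G=C_G(O)N_G(P)$, then $A(G)=A(P)\cap O$. This applies if $P$ is normal, or if $G$ has a normal $p$-complement.
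\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y=A(G)\cap\ker\pi$. Since $\pi$ is invariant, $A(G)/Y$ is central in $G/Y$. So $b=ay$ satisfies $b_p\in a_pyY$ and $b_{p'}\in a_{p'}Y$. The first relation gives $b_p^m=a_p^my^m$, and hence $b_p^n=a_p^ny^n$. As $a_{p'}^n$ is central, the second shows that $b_{p'}^na_{p'}^{-n}$ is a $p'$-element of $Y$, hence trivial. This proves (1).

By (1), $Ry=R$ for $y\in Y$. The sum of the elements of $R$ acts in $\chi$ as a nonzero scalar, so $Y\subseteq\ker\chi$. Now (2) follows from Schur's lemma.

In (3), let $\sigma_k\in U_p(e)$. Then $g^{k-1}=y^n$ for some $y\in A(G)$. So $R_n(g^k)=Ry$, and $\sigma_k$ fixes $\beta$ by (2). In (4), every Sylow $p$-subgroup is conjugate to $P$ under $C_G(O)$.
\end{proof}

We now look for additive elements. For regular $p$-groups see \cite[III.10]{Hu}. We recall that a $p$-group of order at most $p^p$, or of class less than $p$, is regular.

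\begin{lemma}\label{reg}
If $P$ is regular, then $N\subseteq A(P)$ and $N\cap O\subseteq A(G)$. Moreover $X\cap P$ is a coset of the subgroup $\Omega=\{y\in P\mid y^m=1\}$.
\end{lemma}

\begin{proof}
By regularity, $\Omega$ is a subgroup, and $u^m=v^m$ if and only if $u^{-1}v\in\Omega$. This gives the last assertion. If $y^m\in\gen h$ and $w\in P$, it also gives $[y,w]\in\Omega$, so that $\gen{y,w}'\subseteq\Omega$. Regularity then yields $(wy)^m=w^my^m$. Thus $A(P)=\{y\in P\mid y^m\in\gen h\}$, and $A(P)\cap O$ does not depend on $P$.
\end{proof}

For $p=2,3$ the next lemma takes the place of regularity.

\begin{lemma}\label{HP}
Let $(p,e)$ be $(2,4)$ or $(3,3)$. Let $B$ be a normal subgroup of $P$ containing $h$, such that $\bar B=B/\gen h$ is abelian, of rank at most $5$ and exponent dividing $m/e$. Then $B\subseteq A(P)$.
\end{lemma}

\begin{proof}
Let $w\in P$, $y\in B$ and $H=\gen wB$, and let $\gamma_i$ be the $i^{th}$ term of the lower central series of $H$. The Hall-Petrescu formula \cite[III.9.4]{Hu} states that
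\[
w^my^m=(wy)^m\prod_{i=2}^mc_i^{\binom mi},\qquad c_i\in\gamma_i.
\]
Since $m/i_p$ divides $\binom mi$, it suffices to show that $\gamma_i$ has exponent dividing $m/i_p$ for $2\leq i\leq m$.

Let $B_j$ be the inverse image in $B$ of the group of $(p^j)^{th}$ powers in $\bar B$. If the $r^{th}$ power map is a homomorphism $B_j\to\gen h$, then it is $H$-invariant, so $[B_j,H]$ has exponent dividing $r$. Now $B$ has class at most $2$, so
\[
(uv)^r=u^rv^r[v,u]^{\binom r2}\qquad(u,v\in B).
\]
Take $r=m/(ep^j)$ and $u,v\in B_j$. Then $[v,u]^r=1$, and even $[v,u]^{r/p}=1$ if $j\geq1$ and $r>1$. So this $r$ has the required property unless $p=2$ and $j=0$, in which case $r=m/2$ has it.

As $\gamma_2=[B,H]$, this settles the indices with $i_p\leq3$. Suppose $i_p=ep^j$ with $j\geq1$. Then $i-2\geq5j$. The rank condition means that $(w-1)^5$ maps $\bar B$ into its $p^{th}$ powers. Hence $\gamma_{i-1}\subseteq B_j$, and $\gamma_i\subseteq[B_j,H]$ has the required exponent.

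It remains to show that $\gamma_4$ has exponent dividing $m/4$ when $p=2$. The formula $b(u,v)=[u,v]^{m/8}$ defines an $H$-invariant alternating form on the $\FF_2$-space $V=B/B_1$, with values of order at most $2$, and
\[
(uv)^{m/4}=u^{m/4}v^{m/4}\,b(u,v).
\]
Put $\Delta=w-1$. The adjoint of $\Delta$ is $w^{-1}\Delta$, and $\Delta^5V=0$, so $\Delta^2V$ is orthogonal to $\Delta^3V$. These spaces contain the images of $\gamma_3$ and $\gamma_4$ respectively. Therefore the $(m/4)^{th}$ power map is a homomorphism on $\gamma_4$. It sends a generator $[v,w']=v^{-1}v^{w'}$, with $v\in\gamma_3$ and $w'\in H$, to $b(v,v^{w'})=b(v,[v,w'])=1$.
\end{proof}

\begin{lemma}\label{small}
The fourth powers in a $2$-group $T$ of order at most $2^{10}$ generate an abelian subgroup of rank at most $5$. So do the cubes in a $3$-group $T$ of order at most $3^6$.
\end{lemma}

\begin{proof}
Let $T$ be a $2$-group, $T_1=\Phi(T)$ and $T_2=\Phi(T_1)$. Fourth powers lie in $T_2$. We may assume that $T_1$ is not cyclic, and then $|T_1|\leq2^8$. Note that $T_1$ centralizes every $T$-invariant section that has order at most $4$ or is cyclic of order $8$, because $T$ acts on such a section through an elementary abelian group.

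Suppose first that $T_1=\gen{a,b}$. Then $T_1'/[T_1',T_1]$ is cyclic, so $T_1'$ has no $T$-invariant quotient $Z_2^2$. Hence $T_1'$ is cyclic. If $|T_1'|\geq8$, then $T_1$ has a quotient of class $2$ with derived group $Z_8$, and such a group has order at least $8^3>|T_1|$. So $T_1'$ is central in $T_1$, of order at most $4$, and $T_2=\gen{a^2,b^2,[a,b]}$ is abelian.

If $T_1$ needs three or more generators, then $|T_2|\leq32$. Choose $B\lhd T$ of order at most $16$ and of index at most $2$ in $T_2$. It suffices to show that $T_2$ centralizes $B$. Choose $B_0\lhd T$ inside $B$, with $B_0$ and $B/B_0$ of order at most $4$. Then $T_1$ acts on $B$ through $\operatorname{Hom}(B/B_0,B_0)$. This group is elementary abelian, as required, unless $B_0\cong B/B_0\cong Z_4$. In that case $B$ is abelian of rank at most $2$. If the rank is $2$, replace $B_0$ by $\Omega_1(B)$. If $B$ is cyclic, then $T_2$ acts trivially since $\Aut(B)\cong Z_2\times Z_4$.

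Now let $T$ be a $3$-group, and let $V\subseteq\Phi(T)$ be generated by the cubes. We may assume that $V$ is not cyclic. Then $|V|\leq81$, and $V$ contains a normal subgroup $B_0\cong Z_3^2$ of $T$ \cite[III.7.5]{Hu}. Choose $B\lhd T$ between $B_0$ and $V$, with both indices at most $3$. Since $\Phi(T)$ centralizes $B_0$, the group $B$ is abelian. For $w\in T$, the endomorphism $\Delta=w-1$ of $B$ satisfies $3\Delta=\Delta^3=0$, so $w^3$ centralizes $B$. Thus $B\subseteq Z(V)$, and $V$ is abelian.
\end{proof}

\begin{lemma}\label{core}
Let $e>1$, and let $H$ be a $p$-subgroup containing $x$ with $|H:\gen x|\leq pe$. Then $\gen{x^e}\lhd H$ and $[x^e,H]\subseteq\gen h$.
\end{lemma}

\begin{proof}
The element $x$ permutes the cosets of $\gen x$ and fixes one of them, so its cycles have length dividing $e$. Thus $x^e$ lies in the core $K$ of $\gen x$ in $H$. The automorphisms of $K$ induced by $H$ have order dividing $pe$, and they fix $h$, which has order at least $4$. They are therefore power maps with exponents congruent to $1$ modulo $|K|/pe$. So $[K,H]$ has order at most $pe\leq t$.
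\end{proof}

\begin{proposition}\label{sylow}
Let $|G|\leq15125$, and let $(p,e)$ be $(2,4)$ or $(3,3)$. Then $N\subseteq A(P)$. If $|P:\gen x|\leq pe$, then also $N\cap O\subseteq A(G)$.
\end{proposition}

\begin{proof}
The order of $P/\gen h$ is at most $2^{10}$ or $3^6$ respectively. By Lemma \ref{small}, Lemma \ref{HP} applies to $B=N$.

If $|P:\gen x|\leq pe$, then $N/\gen h$ is central in $P/\gen h$ by Lemma \ref{core}. Let $B/\gen h$ consist of the elements of $Z(O/\gen h)$ of order dividing $m/e$. It has a cyclic subgroup of index at most $pe$, so its rank is at most $4$. As $B\lhd G$, Lemma \ref{HP} applies to $B$ in every Sylow $p$-subgroup. Hence $N\cap O\subseteq B\subseteq A(G)$.
\end{proof}

\begin{proposition}\label{sylow2}
Let $(p,e)=(2,2)$, and let $H$ be a $2$-subgroup containing $x$ with $|H:\gen h|\leq32$. Then $z=x^2$ lies in $A(H)$.
\end{proposition}

\begin{proof}
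Let $w\in H$. If $|H:\gen x|\leq4$, then $z^w=z^k$ by Lemma \ref{core}, where $k\equiv1\pmod t$. Now
\[
1+k+\dots+k^{m-1}=\sum_{i\geq1}\binom mi(k-1)^{i-1}\equiv m\pmod{mt/2},
\]
and $o(z)=mt/2$. So $(wz)^m=w^mz^m$.

Otherwise $|H:\gen x|=8$, $m=4$ and $z^2=h$. Apply Lemma \ref{core} to a maximal subgroup containing $x$. It shows that, modulo $\gen h$, the element $z$ has at most two conjugates $z,z'$, and that they commute modulo $\gen h$. So $y=z^{-1}z'$ is central of order at most $2$ modulo $\gen h$, and all squares centralize $y$. Thus $B=\gen{z,y}$ is abelian and normal, with $y^2=1$. Squares in $B$ are central, so $[B,H]\subseteq\Omega_1(B)$, which has order at most $4$. Hence $\Delta=w-1$ satisfies $2\Delta=\Delta^3=0$ on $B$, and
\[
1+w+w^2+w^3=4+6\Delta+4\Delta^2+\Delta^3=4.\qedhere
\]
\end{proof}

\section{Two sufficiency conditions}

The first condition uses Gajendragadkar's special characters; see \cite{Ga} and \cite[Chapter 2]{I2}. We need the following facts. A primitive irreducible character of a $p$-solvable group is a product $\lambda\mu$ of a $p$-special and a $p'$-special character. Here $\lambda$ restricts irreducibly to a Sylow $p$-subgroup, while $\mu$ is fixed by $U_p(1)$ and has $O_p(G)$ in its kernel.

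\begin{theorem}\label{cyc}
Suppose that $N\subseteq A(P)$ and $N\cap O\subseteq A(G)$. Then $(p,e)$ is inactive in each of the following cases:
\begin{enumerate}
\item $N\subseteq O$;
\item $S$ is cyclic;
\item $G$ is $p$-solvable and $NO/O$ is cyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $(p,e)$ is active. We have $\pi(N)=\gen{h^e}\neq1$, while $\pi(N\cap O)\subseteq\gen{h^{pe}}$ by Lemma \ref{AG}(3). So $\pi$ maps $NO/O$ onto the group $\gen{h^e}/\gen{h^{pe}}$ of order $p$, and (1) is impossible. Since $N_G(P)$ centralizes this section of $S$, in case (2) it centralizes $S$. Then $G/O$ has a normal $p$-complement by Burnside's transfer theorem. We may therefore assume (3).

Put $Y=N\cap\ker\pi$. Each $x^e$ generates $NO/O$, and $YO/O$ is a proper subgroup of $NO/O$. Write $\chi=\lambda\mu$ as above.

\medskip\noindent
Case 1. $Y\subseteq\ker\lambda$. The elements $x^e$ with $x\in X\cap P$ are congruent modulo $Y$, and central in $P/Y$. So they act in $\lambda$ as one and the same scalar $\xi$. By conjugation this holds for all $x\in X$. For $a\in R$ and $\sigma_k\in U_p(e)$ we have $a^k=a\,a_p^{k-1}$, whence
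\[
\sigma_k\chi(a)=\lambda(a^k)\mu(a)=\xi^{(k-1)/e}\chi(a).
\]
Thus $\sigma_k$ fixes $\beta$, a contradiction.

\medskip\noindent
Case 2. $Y\not\subseteq\ker\lambda$. Since $\lambda_P$ is irreducible and $Y\lhd P$, some $y\in Y$ acts in $\lambda$ as a scalar of order $p$. By Lemma \ref{AG}(2), $y\notin O$. Let $f=e\,|NO:\gen yO|$, a multiple of $pe$. For each $x\in X\cap P$ we can write
\[
y=x^{fj}c,\qquad p\nmid j,\quad c\in N\cap O.
\]
Then $\pi(c)=h^{-fj}$, so we can fix $c_0\in N\cap O$ with $\pi(c_0)=h^{-f}$. By Lemma \ref{AG}(2), $c_0$ acts in $\lambda$ as a scalar, and $c$ acts as $c_0^j$ does. It follows that $x^fc_0$ acts in $\lambda$ as a scalar $\varepsilon(x)$ of order $p$. Again this extends to all $x\in X$.

Take $\sigma_k\in U_p(1)$ with $k\equiv1+f\pmod{|P|}$. For $a\in R$ put
\[
a'=a^kc_0=a\,a_p^fc_0.
\]
By Lemma \ref{AG}(1), $a\mapsto a'$ is a permutation of $R$. We have $\mu(a')=\mu(a)$, so $\chi(a')=\varepsilon(a_p)\chi(a)$. In the representation affording $\lambda$, the elements $a'_p$ and $a_p$ differ by a scalar of order $p$, and $p\mid f$. So $\varepsilon(a'_p)=\varepsilon(a_p)$. Hence $\chi$ sums to zero on each set $\{a\in R\mid\varepsilon(a_p)=\varepsilon\}$. This contradicts $\chi(R)\neq0$.
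\end{proof}

Together with Lemma \ref{reg}, this gives the following.

\begin{corollary}\label{regcyc}
If $(p,1)$ is active, then $P$ is irregular or $S$ is not cyclic.
\end{corollary}

The second condition requires additivity only in $P$. It uses the Glauberman correspondence in the following form \cite[Theorem 13.6]{I1}. Let a $p'$-element $s$ normalize a $p$-group $K$, and let $\varphi\in I(K\gen s)$. If $\varphi_K$ is reducible, then $\varphi$ vanishes on $Ks$. Otherwise
\begin{equation}\label{glaub}
\varphi(ys)=\delta\,\psi(y)\qquad(y\in C_K(s)),
\end{equation}
where $\delta$ is a $p'$-root of unity up to sign, and $\psi\in I(C_K(s))$ is the Glauberman correspondent of $\varphi_K$. The character $\psi$ depends only on $\varphi_K$ and on the group of automorphisms of $K$ generated by $s$.

\begin{theorem}\label{chain}
Suppose that $N\subseteq A(P)\cap O$, and that all nontrivial cyclic $p'$-subgroups of $G/C_G(O)$ are conjugate. Then $(p,e)$ is inactive.
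\end{theorem}

\begin{proof}
By Lemma \ref{prim}, $\chi_O$ is a multiple of a $G$-invariant $\theta\in I(O)$. For a $p'$-element $s$, let $\theta_s\in I(C_O(s))$ be its Glauberman correspondent. We have
\[
\chi(R)=\sum_s\ \sum_{x\in X\cap C_G(s)}\chi(xs),
\]
where $s$ runs over the $p'$-elements with $s^n=g_{p'}$. By inclusion-exclusion, the inner sum is an integer combination of sums over sets $X\cap H$, where $H$ is an intersection of Sylow $p$-subgroups of $C_G(s)$. Such an $H$ contains $C_O(s)$, so $C_{OH}(s)=H$.

Apply (\ref{glaub}) to the constituents $\varphi$ of $\chi$ on $OH\gen s$. This expresses $\chi(R)$ as a combination of terms $\psi(X\cap H)$ with $\psi\in I(H)$, whose coefficients are fixed by $U_p(1)$. The constituents of $\varphi$ on $O\gen s$ are extensions of $\theta$. So (\ref{glaub}) also shows that $\psi$ restricts to a multiple of $\theta_s$ on $C_O(s)$.

Fix $\sigma_k\in U_p(e)$ and put $j=(k-1)/e$. Consider a nonzero term, and any $z\in A(H)$ with $\pi(z)=h^e$. For every $i$, the set $(X\cap H)z^i$ is the set of $m^{th}$ roots of $h^{1+ei}$ in $H$, and so is a union of conjugacy classes of $H$. Therefore $z$ acts in $\psi$ as a scalar $\xi$, and
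\begin{equation}\label{ratio}
\sigma_k\,\psi(X\cap H)=\xi^j\,\psi(X\cap H).
\end{equation}
It suffices to show that the root of unity $\xi^j$ is the same for all nonzero terms.

Let $(s,H,\psi)$ and $(s',H',\psi')$ give nonzero terms, and let bars denote images in $G/C_G(O)$. Conjugating a triple does not change its term. So after conjugation and possibly an interchange, we may assume that $\bar s=1$ or $\gen{\bar s}=\gen{\bar s'}$. Both $H$ and $H'$ lie in the inverse image of the centralizer of $\bar s$. Conjugating the second triple within that subgroup, we may also assume that $H$ and $H'$ lie in a common Sylow $p$-subgroup of $G$.

Choose $x'\in X\cap H'$ and put $z=x'^e$. By hypothesis $z\in C_O(s')\subseteq C_O(s)$, and $z$ is additive in both $H$ and $H'$. So it acts as scalars $\xi$ and $\xi'$ in $\psi$ and $\psi'$, and hence in $\theta_s$ and $\theta_{s'}$. If $\gen{\bar s}=\gen{\bar s'}$, then $\theta_s=\theta_{s'}$ and $\xi=\xi'$. If $\bar s=1$, then $\theta_s=\theta$, so $z$ acts as $\xi$ in $\chi$, and (\ref{glaub}) again gives $\xi'=\xi$. Now (\ref{ratio}) completes the proof.
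\end{proof}

\section{Primes greater than three}

In this section $p\geq5$ and $q=q_p$. Thus $q_5=11$, $q_7=8$, and $p<q\leq2^{p-1}$. Treating $p=5$ separately, we obtain
\begin{equation}\label{size}
p^3q^2<p^{p+1}\qquad\text{and}\qquad p^3q^2<2^p(4^p-1)=|PSL_2(2^p)|.
\end{equation}

\begin{lemma}\label{act}
Let $L$ be a $p'$-group. If $Z_p$ acts faithfully on $L$, then $|L|\geq q$. If a noncyclic $p$-group acts faithfully on $L$, then $|L|\geq q^2$.
\end{lemma}

\begin{proof}
We may assume that the acting group is $Z_p$ or $Z_p^2$. Choose an invariant Sylow subgroup of $L$ for each prime, and in each an invariant series with irreducible elementary abelian factors. The action on the sum of all these factors is faithful. On each factor the image is cyclic, so for $Z_p^2$ at least two factors are nontrivial. A nontrivial factor has no nonzero fixed vector, so its order is a prime power congruent to $1$ modulo $p$.
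\end{proof}

\begin{proposition}\label{five}
Suppose that $|G|\leq15125$ and that $(p,1)$ is active. Then $p=5$ and $G=V\rtimes P$, where $V\cong Z_{11}^2$, $C_P(V)=\gen h$ has order $5$, and $P/\gen h\cong Z_5^2$.
\end{proposition}

\begin{proof}
As $|P|\leq p^5$, the group $P$ is regular, so $S$ is not cyclic by Corollary \ref{regcyc}. The group $H=G/O$ has order at most $3025$, and $F(H)$ is a $p'$-group.

Suppose that $H$ has a component $E$. It is the only one, and $p^2\nmid|\Aut(E/Z(E))|$ by the list in Section 2. So $C_H(E)$ contains an element of order $p$, which must act nontrivially on $F(H)$. Then $|H|\geq60pq\geq3300$, which is false.

Hence $S$ acts faithfully on $F(H)$. By Lemma \ref{act},
\[
|G|\geq|O|\,|S|\,|F(H)|\geq p^3q^2\geq15125.
\]
Equality holds throughout, and the assertion follows.
\end{proof}

For general $p$ we need three consequences of the classification. Let $T$ be a nonabelian simple group, with Sylow $p$-subgroup $P_T$.

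\begin{itemize}
\item[(C1)] If $p$ divides $|\operatorname{Out}(T)|$, then $|T|\geq|PSL_2(2^p)|$. Indeed, $T$ has a field automorphism of order $p$, or is linear or unitary of dimension at least $p$ over a field with at least $4$ elements \cite{AT}.
\item[(C2)] Every nonidentity element of $P_T$ is conjugate in $T$ to another element of $P_T$. This is the $Z_p^*$-theorem; see \cite[Theorem 3.1]{GGLN}.
\item[(C3)] If $B\neq1$ is strongly closed in $P_T$ with respect to $T$, then $P_T/B$ is abelian. Indeed, if $B\neq P_T$, then by Flores and Foote \cite[Theorem 1.2]{FF} either $P_T$ is abelian, or $T=PSU_3(p^f)$ and $B=Z(P_T)$, or $T$ is sporadic and $|P_T|=p^3$.
\end{itemize}

\begin{theorem}\label{lowerp}
If $n=p$, then $|G|\geq p^3q^2$.
\end{theorem}

\begin{proof}
Suppose that $|G|<p^3q^2$. By Lemma \ref{active}, $(p,1)$ is active. By (\ref{size}), $P$ is regular, so $S$ is not cyclic. By Lemma \ref{reg}, $X\cap P=x\Omega$, where $\Omega=\{y\in P\mid y^p=1\}$. Also $R=Xs$ for some $s\in\gen g$, so $G=\gen{X,g}$ by Lemma \ref{prim}.

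Put $Y=\Omega\cap O$, and let bars denote images modulo $Y$. By the proof of Lemma \ref{reg}, $Y\subseteq A(G)$. So $XY=X$ and $Y\subseteq\ker\chi$. For $w\in O$ we have $x^w\in x\Omega$, and thus $[x,w]\in Y$. Therefore $\bar O$ is central in $\bar G$.

If all components of $\bar G$ are $p'$-groups, then $F^*(\bar G)\subseteq\bar O\times O_{p'}(\bar G)$. In that case $S$ acts faithfully on $O_{p'}(\bar G)$, and Lemma \ref{act} gives $|G|\geq p^3q^2$. So there is a component $E$ such that $p$ divides the order of $T=E/Z(E)$.

Since $|G|<60^p$, every $p$-element of $\bar G$ normalizes $E$. By (C1) and (\ref{size}), it induces an inner automorphism. Hence $\bar G=EC$ with $C=C_{\bar G}(E)$. The subgroup $B=\bar\Omega\cap E$ is strongly closed in $\bar P\cap E$, and its image $B_T$ is strongly closed in the image $P_T$ of $\bar P\cap E$ in $T$.

For $x\in X\cap P$, write $\bar x=vc$ with $v\in\bar P\cap E$ and $c\in\bar P\cap C$. We claim that the image $v_T$ of $v$ lies in $B_T$. Since $\bar x^p$ is central, $v_T^p=1$. If $w\in E$ and $v^w\in\bar P$, then $\bar x^w\in\bar\Omega\bar x$, so $v^w\in Bv$. Thus every conjugate of $v_T$ in $P_T$ lies in $B_Tv_T$. If $B_T=1$, the claim follows from (C2). Otherwise, by (C3), we have a transfer homomorphism $T\to P_T/B_T$. It sends $v_T$ to $v_T^rB_T$, where $r$ is the number of cosets of $P_T$ fixed by $v_T$. As $p\nmid r$ and $T$ is perfect, the claim follows again.

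Moving a central factor from $v$ to $c$, we may assume that $v\in B$, and then $c\in\bar X$. Let $\mathcal B$ be the union of the conjugates of $B$. Conjugating independently by $E$ and by $C$, we obtain
\[
\bar X=\mathcal B\,(\bar X\cap C).
\]
The factorization of each element is unique. For if $vc=v'c'$, where we may assume $v\in B$, then $v^{-1}v'$ is a $p$-element of $Z(E)$. By strong closure $v'\in B$, so $v^{-1}v'\in\bar\Omega\cap\bar O=1$.

Let $M$ be the inverse image of $C$ in $G$. We conclude that
\[
\chi(R)=\frac{\chi(\mathcal B)}{\chi(1)}\,\chi(R\cap M).
\]
Here $\chi(\mathcal B)$ is rational, because $\mathcal B$ is closed under powers. By Lemma \ref{prim}, $\beta$ is rational. This is a contradiction.
\end{proof}

\section{The primes two and three}

Throughout this section $|G|\leq15125$. We exclude cases (2)--(4) of Lemma \ref{active}.

\begin{proposition}\label{three}
The pair $(3,3)$ is inactive.
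\end{proposition}

\begin{proof}
Suppose it is active. Then $t\geq9$, $o(x)\geq81$, and $N\subseteq A(P)$ by Proposition \ref{sylow}.

\medskip\noindent
Case 1. $|P:\gen x|\geq27$. Then $\ell\leq6$. By Lemma \ref{AG}(3) and (4), $P$ is not normal. So $\ell=4$ and $G/O\cong A_4$. Now $N\subseteq O$, and all nontrivial $3'$-elements of $G$ are conjugate involutions. This contradicts Theorem \ref{chain}.

\medskip\noindent
Case 2. $|P:\gen x|\leq9$. By Proposition \ref{sylow} and Theorem \ref{cyc}, $S$ is noncyclic and has an element of order $9$. So $|S|\geq27$ and $\ell\leq62$. Put $H=G/O$.

If $H$ has no component, then $S$ acts faithfully on the $3'$-group $F(H)$. An element of order $9$ acts faithfully on some irreducible section, whose order is then a prime power congruent to $1$ modulo $9$. So $F(H)$ is $Z_{19}$, $Z_{37}$ or $Z_{38}$, and $S$ is cyclic, a contradiction.

Thus $H$ has a unique component $E$, and $E/Z(E)$ is $A_5$, $A_6$, $PSL_2(7)$ or $PSL_2(8)$. The group $C_H(E)$ has $3'$-part at most $2$ and no nontrivial normal $3$-subgroup, so its order is at most $2$. Hence $S$ embeds in $\Aut(E/Z(E))$. This forces $E/Z(E)=PSL_2(8)$, with $S$ nonabelian of order $27$, $\ell=56$ and $|P|=3^5$. But then $\gen x$ has index at most $3$ in $P$, so $P'\subseteq\gen h$ and $S$ is abelian.
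\end{proof}

From now on $p=2$, $e\in\{2,4\}$, and $Q$ is a Sylow $3$-subgroup of $G$. We recall that a noncyclic $2$-group with a cyclic subgroup of index $2$ and a central element of order $4$ is abelian or modular. Its squares are central, its Frattini subgroup is cyclic, and its automorphism group is a $2$-group.

\begin{lemma}\label{index}
If $(2,e)$ is active, then $|P:\gen x|\geq4$.
\end{lemma}

\begin{proof}
Otherwise $\Aut(T\gen h)$ is a $2$-group for every subgroup $T$ of $P$. By Frobenius' theorem, $G$ has a normal $2$-complement. Also $N\subseteq\Phi(P)$ is cyclic and central in $P$, so $N\subseteq A(P)$. Now apply Lemma \ref{AG}(4) and Theorem \ref{cyc}(3).
\end{proof}

The next lemma treats the configurations to which neither theorem of Section 4 applies.

\begin{lemma}\label{W}
Suppose that $G=PQ$, $OQ\lhd G$ and $|Q:C_Q(O)|\geq9$. Then $(2,e)$ is inactive in each of the following cases:
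\begin{itemize}
\item[(a)] $e=4$, $|Q|=9$, $|P|=2^{10}$ and $m=t=8$;
\item[(b)] $e=2$, $|Q|\geq27$, $|S|\leq2$, and $(3,1)$ is active.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with an observation.

\medskip\noindent
$(*)$ \emph{Let $Q$ act on a $2$-group $K$ with at most two nontrivial composition factors, each of order $4$, and with different kernels if there are two. Then $W=[K,Q]$ has exponent at most $4$ and centralizes $C_K(Q)$.}

\medskip
Indeed, $Q$ has the same kernel on $K$ as on $W/\Phi(W)$, so all the nontrivial factors occur in $W/\Phi(W)$. Thus $Q$ centralizes $\Phi(W)$, and so does $W=[W,Q]$. As $Q$ has no fixed points on $W/W'$, we have $\Phi(W)=W'$. Hence $W'$ is central in $W$ and elementary abelian, and $W$ has exponent at most $4$. The group $C_K(Q)$ acts on $W/W'$ through a subgroup of $\FF_4^\times\times\FF_4^\times$, so it acts trivially. The three subgroups lemma now gives $[W,C_K(Q)]=1$, which proves $(*)$.

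\medskip
Suppose that $(2,e)$ is active. In both cases $|P|\leq32\,o(x)$ and $|P|\leq128t$. Choose $a\in R$ and the Sylow subgroups so that $x=a_2\in P$ and $a_3\in Q$. Put
\[
W=[O,Q],\qquad C=C_O(Q),\qquad D=N_P(Q).
\]
By the Frattini argument $P=OD=WD$, and $D\cap O=C$. The index $|P:D|=|O:C|$ is the product of the orders of the nontrivial $Q$-composition factors of $O$, so it is a power of $4$. By our hypotheses it is $16$ or $64$.

\medskip\noindent
Case 1. $|O:C|=16$. Then $(*)$ applies to $O$. Moreover $x^e\in O$. This is clear in (b). In (a), the group $S\subseteq GL_2(3)$ preserves the pair of kernels, whereas an element of order $8$ permutes the four subgroups of order $3$ of $Q$ transitively.

Write $x\in Wd$ with $d\in D$. Then $x^e=wd^e$ with $w\in W$ and $d^e\in C$. By $(*)$, $d^{em}=h^e$, so $o(d)=o(x)$. Thus $\gen d$ has index at most $2$ in $D$. Since $h\in Z(D)$, we get $d^2\in Z(D)$. So $d^e$ centralizes $W$, $D$ and $Q$, and is central in $G$. This contradicts Lemma \ref{AG}(3).

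\medskip\noindent
Case 2. $|O:C|=64$. Then $|D:\gen h|\leq2$, so $|S|\leq2$. In (a), put $B=O$. In (b), we have $|P|\geq256$, so $|Q|=27$ and $C_Q(O)=\gen{g_3}$ has order $3$. Here we put $B=C_O(a_3)$. It is $Q$-invariant, since $Q/C_Q(O)$ is abelian. It is proper in $O$, since $o(a_3)\geq9$. So $|B:C|\leq16$ in (b). In both cases $x^e\in B$.

Suppose that $C=\gen h$. Then $x^e\in A(B)$, by Proposition \ref{sylow} in (a), and by Proposition \ref{sylow2} for $B\gen x$ in (b). As $\pi$ is $Q$-invariant, coprime action gives $h^e\in\pi(A(B)\cap C)=\gen{h^m}$. This is false. Hence $C=D$ and $P=O$. In (a), this contradicts Proposition \ref{sylow} and Lemma \ref{AG}(3).

In (b) we now have $|C|=8$, $t=4$ and $x\in B$. As $o(x)\geq16$, we have $B\neq C$. So $Q$ acts nontrivially on $B/B_0$, where $B_0=\Phi(B)\gen h$, and $(*)$ applies to $B_0$. Since $x^2\in B_0$ has order at least $8$, it follows that $C$ is cyclic and lies in $B_0$. Then $h\in\Phi(B)$, so $C\subseteq\Phi(B)$. Therefore $B=[B,Q]$ and $C\subseteq B'$.

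If $|B:B'|=4$, then $B$ has maximal class \cite[III.11.9]{Hu}, which is impossible as $h\in Z(B)$. So $|B:B'|=16$ and $B'=C$. Then $B=[B,Q]$ centralizes $B'$. The group $B/B'$ has two $Q$-composition factors, so it has exponent at most $4$. Hence so does $B'$, contrary to $C\cong Z_8$.
\end{proof}

\begin{proposition}\label{two}
The pair $(2,4)$ is inactive.
\end{proposition}

\begin{proof}
Suppose it is active. Then $t\geq8$, $o(x)\geq64$, and $N\subseteq A(P)$ by Proposition \ref{sylow}.

\medskip\noindent
Case 1. $|P:\gen x|\geq16$. Then $\ell\leq13$, and $G$ is solvable by Burnside's $p^aq^b$-theorem. If $\ell$ is $1$ or a prime, then $F(G/O)\cong Z_\ell$, and $S\subseteq\Aut(Z_\ell)$ has exponent at most $4$. This contradicts Theorem \ref{chain}.

So $\ell=9$, $|P|=2^{10}$ and $m=t=8$. Since $F(G/O)$ contains its centralizer, it equals $QO/O$, and $S$ acts faithfully on it. Thus $S$ embeds in the semidihedral group $SD_{16}$, and $\Phi(S)$ is cyclic. If $Q$ centralizes $O$, then $Q\lhd G$ and Theorem \ref{cyc}(3) applies. If $|C_Q(O)|=3$, then $S$ normalizes a subgroup of order $3$ in $QO/O$. So $S$ is elementary abelian, and Theorem \ref{chain} applies. If $C_Q(O)=1$, then Lemma \ref{W} applies. Each possibility gives a contradiction.

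\medskip\noindent
Case 2. $|P:\gen x|\leq8$ and $G$ is solvable. By Proposition \ref{sylow} and Theorem \ref{cyc}, the subgroup $NO/O$ of $\Phi(\Phi(S))$ is not cyclic. So $|S|\geq4^3$, $|P|\geq512$ and $\ell\leq29$. But $S$ acts faithfully on the Frattini quotient of $F(G/O)$, an abelian group of odd order at most $29$. The automorphism group of such a group has $2$-part at most $32$, the largest cases being $GL_2(5)$ and $GL_3(3)$.

\medskip\noindent
Case 3. $|P:\gen x|\leq8$ and $G$ is not solvable. By Theorem \ref{cyc}(1), $S$ has an element of order $8$. By Lemma \ref{index}, $|P|\geq256$ and $\ell\leq59$. So $F^*(G/O)=T\times F$, where $T$ is $A_5$, $PSL_2(7)$ or $A_6$, and $|F|\leq3$. As $S$ embeds in $\Aut(T)\times\Aut(F)$, we have $T\neq A_5$. Hence $F=1$, $|S|\geq16$, $|P|\leq512$ and $|O|\leq32$.

Let $E$ be the last term of the derived series of $G$. It centralizes $\gen h$ and the group $O/\gen h$ of order at most $4$. Being perfect, it centralizes $O$. So $E$ is $T$, $SL_2(7)$ or $SL_2(9)$, and its $2$-elements have order at most $8$.

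The group $G/EO\subseteq\operatorname{Out}(T)$ is elementary abelian, so $x^2=vc$ with $v\in E$ and $c\in O$. Then $o(c)=o(x^2)\geq32$. Thus $O=\gen c$ has order $32$, and $m=t=8$. Now $G$ acts on $O$ by automorphisms of order at most $2$ that fix $\gen h=\gen{c^4}$, and these fix $c^2$. So $c^2$ is central and $(c^2)^m=h^4$, contrary to Lemma \ref{AG}(3).
\end{proof}

\begin{proposition}\label{twelve}
The pairs $(2,2)$ and $(3,1)$ are not both active.
\end{proposition}

\begin{proof}
Suppose they are, and use the notation belonging to $(2,2)$. By Lemma \ref{index}, $|P|\geq64$. By Corollary \ref{regcyc},
\begin{equation}\label{Q}
Q\text{ is irregular, or }Q/O_3(G)\text{ is not cyclic.}
\end{equation}
Since $g_3\neq1$, we have $|Q|\geq27$, and so $\ell\in\{27,81,135,189\}$.

When $\ell$ is $27$ or $81$, the group $G$ is solvable. We then put $F=F(G/O)=O_3(G/O)$, and let $V$ be the Frattini quotient of $F/\gen{g_3}$. A $2$-element of $G/O$ that is trivial on $V$ centralizes $F$, and so is trivial. Hence $(G/O)/F$ acts faithfully on $V$.

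\medskip\noindent
Case 1. $\ell=81$. Here $|P:\gen h|\leq32$, so $N\subseteq A(P)$ by Proposition \ref{sylow2}. The group $S$ embeds in $SD_{16}\times Z_2$, a Sylow $2$-subgroup of $GL_3(3)$. So $NO/O\subseteq\Phi(S)$ is cyclic. By Theorem \ref{cyc}(3) and Lemma \ref{AG}(4),
\[
G\neq C_G(O)N_G(P).
\]
In particular $Q$ does not centralize $O$. So $|O:\gen h|\geq4$ and $|S|\leq8$.

If $|Q:C_Q(O)|\geq9$, then $|O:\gen h|\geq16$ and $|G:OQ|=|S|\leq2$, contrary to Lemma \ref{W}. So $|Q:C_Q(O)|=3$. By Theorem \ref{chain}, $S$ has an element of order $4$. Also $PC_G(O)$ has index $3$, and it is not normal by the Frattini argument. Thus $G/O$ maps onto the symmetric group of degree $3$.

If $|F|=81$, then $OQ\lhd G$ and $C_Q(O)=O_3(G)$. By (\ref{Q}), $Q\cong F$ is irregular, and so of maximal class. It then has a characteristic series with factors of order $3$. So $S$ is elementary abelian, a contradiction.

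If $|F|\leq27$, then $(G/O)/F$ is a subgroup of $GL_2(3)$ of order divisible by $3$, with no nontrivial normal $3$-subgroup. As $|S|\leq8$, it is $SL_2(3)$. Then $G/O$ has no subgroup of index $2$, again a contradiction.

\medskip
In the remaining cases $|Q|=27$, so $Q$ is regular. By (\ref{Q}), $O_3(G)=\gen{g_3}$ has order $3$ and $Q/\gen{g_3}\cong Z_3^2$. Some $y\in Q$ satisfies $y^3=g_3$, and cubing gives an isomorphism $Q/\Omega_1(Q)\to\gen{g_3}$. Therefore
\begin{equation}\label{autQ}
\text{a $2$-group of automorphisms of $Q$ fixing $g_3$ has order at most $2$.}
\end{equation}

\medskip\noindent
Case 2. $\ell=27$. If $|F|\leq9$, then $|V|\leq3$ and $F$ has index at most $2$ in $G/O$, which is absurd. So $OQ\lhd G$, $C_Q(O)=O_3(G)$, and $|S|\leq2$ by (\ref{autQ}). This contradicts Lemma \ref{W}.

\medskip\noindent
Case 3. $\ell=135$ or $189$. Then $|P|=64$, $m=t=4$, and $N\subseteq A(P)$. The group $J=G/\gen{h,g_3}$ has order $720$ or $1008$, and $O_3(J)=1$. It contains an element of order $4$, and its Sylow $3$-subgroup is $Z_3^2$.

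Suppose that $J$ has a component $E$. Then $E/Z(E)$ is $A_5$, $PSL_2(7)$ or $A_6$. In the last case $y$ is conjugate to an element of $y^{-1}\gen{g_3}$, and cubing gives $g_3=g_3^{-1}$. In the other two cases $C_J(E)$ has order $3$, $6$ or $12$ and no normal subgroup of order $3$, so it is $A_4$. Then $J=A_5\times A_4$, which has no element of order $4$. So $J$ has no component.

Thus $Z_3^2$ acts faithfully on $F(J)=O/\gen h\times L$, where $|L|\in\{1,5,7\}$. The group $O/\gen h$ is generated by three elements, so $Q$ induces at most $Z_3$ on it. It follows that $L\cong Z_7$ and that $Q$ induces exactly $Z_3$ on $O$. Hence $|S|\leq4$, and the odd part of $|G:C_G(O)|$ is $3$. By Theorem \ref{chain}, $S\cong Z_4$.

Now $G/O$ has a normal $2$-complement, of order $189$, on which $S$ acts faithfully. But $S$ normalizes the subgroup of order $7$ and some Sylow $3$-subgroup of this complement. By (\ref{autQ}) and $\Aut(Z_7)\cong Z_6$, the involution of $S$ centralizes both. This is the final contradiction.
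\end{proof}

\section{Counterexamples}

We now drop the standing assumptions on $G$, and show that the lower bounds are attained.

\begin{example}\label{ex}
Let $n\notin\{1,2,3,4,6\}$, let $q\equiv1\pmod n$ be a prime power, and let $\zeta\in\FF_q^\times$ have order $n$. The group
\[
K=\gen{a,b\mid ab=ba,\ a^n=b^n,\ a^{n^2}=1}\cong Z_{n^2}\times Z_n
\]
acts on $V=\FF_q^2$, with $a$ acting as $\operatorname{diag}(\zeta,1)$ and $b$ as $\operatorname{diag}(1,\zeta)$. Then $G=V\rtimes K$ is metabelian of order $n^3q^2$, and its Sylow subgroups are abelian. We show that it is not $FSZ_n$.
\end{example}

Put $g=a^n$ and $u=ab^{-1}$. Each element of $G$ is uniquely of the form $(v_1,v_2)a^ib^jg^l$ with $0\leq i,j,l<n$. Its $n^{th}$ power is $g^k$ if and only if
\[
i+j\equiv k\pmod n,\qquad v_1=0\ \text{ if } i=0,\qquad v_2=0\ \text{ if } j=0.
\]
Right multiplication by $u^{-1}$ replaces $(i,j)$ by $(i-1,j+1)$ modulo $n$. So for an element of $G_n(u,g^k)$, the indices $i$ and $l$ are arbitrary and $j$ is determined. The only further conditions are that $v_1=0$ when $i\equiv0,1$, and that $v_2=0$ when $i\equiv k,k+1$.

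Choose $k$ prime to $|G|$ with $k\not\equiv\pm1\pmod n$. Then
\begin{align*}
|G_n(u,g)|&=n\big(1+2q+(n-3)q^2\big),\\
|G_n(u,g^k)|&=n\big(4q+(n-4)q^2\big).
\end{align*}
The difference is $n(q-1)^2$, so (\ref{crit}) fails. For $n=5$ and $q=11$, the two numbers are $1325$ and $825$.

Since abelian groups are $FSZ$, these groups are counterexamples to \cite[Conjecture 2.7]{K2}. Applying Theorem \ref{lowerp} to a non-$FSZ_p$ group of least order, we also obtain the following.

\begin{theorem}\label{mainp}
For every prime $p\geq5$, the least order of a group that is not $FSZ_p$ is $p^3q_p^2$.
\end{theorem}

For $p=5,7,11$ these orders are $15125$, $21952$ and $704099$.

\medskip
We can list all the smallest examples. For $\alpha=(\alpha_1,\alpha_2,\alpha_3)\in\FF_5^3$, let $P_\alpha$ be the group of order $125$ generated by $a$, $b$ and a central element $g$ of order $5$, with
\[
a^5=g^{\alpha_1},\qquad b^5=g^{\alpha_2},\qquad [a,b]=g^{\alpha_3}.
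\]
Let $G_\alpha=\FF_{11}^2\rtimes P_\alpha$, where $a$ acts as $\operatorname{diag}(3,1)$, $b$ acts as $\operatorname{diag}(1,3)$, and $g$ acts trivially.

\begin{theorem}\label{main}
Every group of order less than $15125$ is $FSZ$. The non-$FSZ$ groups of order $15125$ are the groups $G_\alpha$ with $\alpha_1\alpha_2\neq0$. They form $13$ isomorphism classes.
\end{theorem}

\begin{proof}
Let $G$ be a non-$FSZ$ group of least order. By Example \ref{ex}, $|G|\leq15125$, and the assumptions of Section 2 hold for some $n$. By Lemma \ref{active} and Propositions \ref{three}, \ref{two} and \ref{twelve}, a pair $(p,1)$ with $p\geq5$ is active. So $G$ has the structure given in Proposition \ref{five}, and $|G|=15125$. The action of $P$ on $V$ is diagonalizable, so $G\cong G_\alpha$ for some $\alpha$.

Suppose that $\alpha_1\alpha_2\neq0$. The element $(v_1,v_2)a^ib^jg^l$ lies in $R_5(g)$ if and only if $\alpha_1i+\alpha_2j=1$, with $v_1=0$ if $i=0$ and $v_2=0$ if $j=0$. Let $\omega$ be a primitive fifth root of unity, and let $\lambda$ be the linear character sending this element to $\omega^i$. Then
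\[
\lambda(R_5(g))=5(11-121)\big(1+\omega^{1/\alpha_1}\big).
\]
The square of its absolute value is irrational, so $G_\alpha$ is not $FSZ_5$.

Suppose instead that $\alpha_1\alpha_2=0$, say $\alpha_1=0$. All smaller groups are $FSZ$, so by Lemmas \ref{prim} and \ref{active} we need only check (\ref{crit}) for the generators $g^k$ of $Z(G_\alpha)$, and for $5\mid n$. We have $G_\alpha/\gen g=F\times F$, where $F$ is the Frobenius group of order $55$. The sets $R_n(g^k)$ are either all empty, or are the inverse images of sets $\{y\in F\mid y^n=1\}\times C_k$, where $C_k$ is a coset of $Z_{11}$. In both cases $|G_n(u,g^k)|$ does not depend on $k$. So $G_\alpha$ is $FSZ$.

Finally, the center of $G_\alpha$ and the pair of its normal subgroups of order $11$ are canonical. Within a Sylow $5$-subgroup, their prescribed actions determine $a$ and $b$ modulo the center, up to interchange. So $G_\alpha\cong G_{\alpha'}$ exactly when $\alpha'$ is a nonzero multiple of $\alpha$ or of $(\alpha_2,\alpha_1,-\alpha_3)$. Up to scalars there are $20$ triples with $\alpha_1\alpha_2\neq0$. The interchange fixes six of them, namely $(1,1,0)$ and the five triples $(1,-1,\alpha_3)$. This gives $(20+6)/2=13$ classes.
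\end{proof}

\begin{corollary}
Every $2$-group of order at most $2^{13}$ and every $3$-group of order at most $3^8$ is $FSZ$. The least order of a nilpotent non-$FSZ$ group is $5^6$.
\end{corollary}

\begin{proof}
The first assertion is contained in Theorem \ref{main}. By \cite[Section 4]{IMM}, regular $p$-groups and direct products of $FSZ$-groups are $FSZ$. So a nilpotent non-$FSZ$ group has an irregular non-$FSZ$ Sylow subgroup, whose order is at least $2^{14}$, $3^9$ or $5^6$. The examples of \cite{IMM} attain $5^6$.
\end{proof}

We have not determined the least order of a non-$FSZ_n$ group for general composite $n$. Example \ref{ex} gives the upper bound $n^3q^2$, which is $41472$ for $n=8$. It would be interesting to know whether this bound is sharp for $n=8$, $9$ and $12$.

\begin{thebibliography}{GGLN}

\bibitem[AT]{AT} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

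\bibitem[FF]{FF} R. J. Flores and R. M. Foote, Strongly closed subgroups of finite groups, \emph{Adv. Math.} 222 (2009), 453--484.

\bibitem[Ga]{Ga} D. Gajendragadkar, A characteristic class of characters of finite $\pi$-separable groups, \emph{J. Algebra} 59 (1979), 237--259.

\bibitem[GGLN]{GGLN} G. Glauberman, R. Guralnick, J. Lynd and G. Navarro, Centers of Sylow subgroups and automorphisms, arXiv:1901.07048.

\bibitem[Hu]{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem[IMM]{IMM} M. Iovanov, G. Mason and S. Montgomery, $FSZ$-groups and Frobenius-Schur indicators of quantum doubles, \emph{Math. Res. Lett.} 21 (2014), 757--779; arXiv:1208.4153.

\bibitem[I1]{I1} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem[I2]{I2} I. M. Isaacs, \emph{Characters of Solvable Groups}, Grad. Stud. Math. 189, Amer. Math. Soc., 2018.

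\bibitem[KSZ]{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, On higher Frobenius-Schur indicators, \emph{Mem. Amer. Math. Soc.} 181 (2006), no. 855.

\bibitem[K1]{K1} M. Keilberg, Examples of non-$FSZ$ $p$-groups for primes greater than three, arXiv:1610.00066.

\bibitem[K2]{K2} M. Keilberg, The $FSZ$ properties of sporadic simple groups, arXiv:1610.03625.

\bibitem[K3]{K3} M. Keilberg, Some behaviors of $FSZ$ groups under central products, central quotients, and regular wreath products, arXiv:1704.05196.

\bibitem[Sc]{Sc} P. Schauenburg, Higher Frobenius-Schur indicators for Drinfeld doubles of finite groups through characters of centralizers, arXiv:1604.02378.

\end{thebibliography}

\end{document}
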